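\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\point}{\par\medskip\noindent\refstepcounter{subsection}\textbf{\thesubsection.} }
\newcommand{\tpoint}[1]{\point\emph{#1.} --- }
\newcommand{\bpoint}[1]{\point\textbf{#1.} }
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Gal}{\operatorname{Gal}(\Qbar/\Q)}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\pagestyle{plain}

\title{Absolute Galois is the automorphism group of the ordered set of components of the moduli space of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
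The absolute Galois group $\Gal$ acts faithfully on the irreducible components of the moduli space of surfaces of general type (Easton and Vakil), and on its connected components (Bauer, Catanese, and Grunewald). In the spirit of Grothendieck's program, one may ask which permutations of the components arise in this way. Write $M\geq N$ if every surface in the component $M$ dominates some surface in the component $N$. We show that $\Gal$ is the \emph{full} automorphism group of this partially ordered set, for irreducible and for connected components. No numerical invariant, and no information about the maps beyond their existence, is needed.
\end{abstract}
\maketitle

\section{Introduction}

The moduli space of surfaces of general type \cite{Gi} is defined over $\Q$, so $\Gal$ permutes its components. Easton and Vakil \cite{EV} proved that the action on irreducible components is faithful. Bauer, Catanese, and Grunewald \cite{BCG} proved the same for connected components, answering a question of Catanese. Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ} showed that the action is already faithful on Beauville surfaces, which are isolated points of the moduli space.

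These theorems embed $\Gal$ in the symmetric group of a countable set, as Belyi's theorem does with dessins d'enfants. Grothendieck's program \cite{Gr} also asks for a geometric description of the image. For the action on fundamental groups, such a description was asked for by Ihara, conjectured by Oda and Matsumoto, and established by Pop \cite{Pop}: $\Gal$ is the automorphism group of the geometric fundamental group functor on $\Q$-varieties. Topaz \cite{To} proved a mod-$\ell$ refinement. These descriptions use a category of varieties and morphisms, with a group attached to each object.

A set of components is a much coarser object, since it forgets both moduli and morphisms. It does keep one trace of the morphisms. Let $\Pi$ be either the set of irreducible components or the set of connected components of the moduli space. For $M,N\in\Pi$, write
\[
M\geq N\quad\text{if every surface in $M$ dominates some surface in $N$,}
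\]
where domination is by a rational map. A dominant map $X\dashrightarrow Y$ of degree $d$ between minimal surfaces of general type satisfies
\begin{equation}\label{vol}
K_X^2\geq d\,K_Y^2,
\end{equation}
so $\geq$ is a partial order. Galois conjugation preserves it.

\point\emph{Question. Does every automorphism of the partially ordered set $(\Pi,\geq)$ come from $\Gal$?}

\medskip
We show that it does.

\tpoint{Main Theorem}\emph{Let $\Pi$ be the set of irreducible components, or the set of connected components, of the moduli space of surfaces of general type. Then
\[
\Gal\longrightarrow\Aut(\Pi,\geq)
\]
is an isomorphism.}

\medskip
Injectivity is the theorem of \cite{EV} in the first case and of \cite{BCG} in the second. We prove surjectivity. We know of no published description of the image in either case.

\medskip\noindent\textbf{Strategy.}
Let $\phi$ be an order automorphism. As in \cite{EV}, we encode algebra in a point-line configuration, and the configuration in a branched cover. Our ``points'' are pencils on a variety, and three of them are ``collinear'' if they are algebraically dependent. We label each pencil by a double cover of its base, of large genus.

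The order recognizes these labels, because a surface dominating both $C\times C$ and $C'\times C'$ must dominate $C\times C'$. It also recognizes collinearity: three pencils are dependent when they come from a common surface. Hence $\phi$ transports configurations. From a transported configuration we recover the equations of a given surface, with coefficients changed by some $\si\in\Gal$. To compare arbitrary varieties with elements of $\Pi$, we construct components all of whose members dominate a prescribed surface, and which lie above nothing unexpected of bounded size.

\bpoint{Miscellaneous remarks}
\emph{(a)} It follows that order automorphisms preserve $K^2$, the Hodge numbers, and the \'etale fundamental group. The isomorphism is also a homeomorphism for the topology of pointwise convergence, as it is continuous and $\Gal$ is compact.

\emph{(b)} The recovery of a field from algebraic dependence is due to Evans and Hrushovski \cite{EH}; see also Gismatullin \cite{Gis}. The use of the fundamental theorem of projective geometry in such problems is familiar from Bogomolov and Tschinkel \cite{BT}. We need a version for finite configurations, where a degenerate solution appears and has to be excluded.

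\emph{(c)} The twisted vector fields of \S\ref{free} follow a method of Clemens, Ein, Voisin, and Siu (see \cite{Vo,Siu2}). Maps from general hypersurfaces to surfaces of general type were studied by Guerra and Pirola \cite{GP}. The idea of using irrational pencils to control deformations of Kummer covers is discussed by Bauer and Catanese \cite{BC}.

\section{The argument}

Fix an automorphism $\phi$ of $(\Pi,\geq)$, and regard $\Qbar$ as a subfield of $\C$.

\bpoint{Point-line configurations}
A \emph{pencil} of a field extension is an intermediate field of transcendence degree one. It is \emph{primitive} if it is algebraically closed in the large field. Each nonconstant element $f$ lies in a unique primitive pencil $[f]$. Pencils are \emph{dependent} if nonconstant elements chosen from them are algebraically dependent.

Let $K=K_0(t_1,t_2,\dots)$, where $K_0$ is finitely generated over $\Qbar$ and the $t_i$ are variables. Let $I$ be a set of primitive pencils of $K/\Qbar$. Let $L$ be an extension of an algebraically closed field $\CC\supset\Qbar$. A \emph{copy} of $I$ in $L/\CC$ is a family of pairwise independent pencils, indexed by $I$, with the same dependent triples as $I$. The differentials of the pencil indexed by $[f]$ span a one-dimensional subspace $\ell_f\subset\Omega_{L/\CC}$. In characteristic zero, pencils are dependent exactly when these subspaces are linearly dependent.

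\tpoint{Proposition}\label{config}\emph{Let $R\subset K$ be a finitely generated $\Q$-algebra and $S\subset R\setminus\Qbar$ a finite set. There is a finite set $I$, containing $[f]$ for all $f\in S$, with the following property. Every copy of $I$ yields a ring homomorphism $\Phi\colon R\to L$, an additive map $\om\colon R\to\Omega_{L/\CC}$, and an element $\ep\in L$ such that:
\begin{enumerate}
\item[(a)] $\om(fg)=\Phi(f)\om(g)+\Phi(g)\om(f)$, and $\om(f)$ spans $\ell_f$ for $f\in S$;
\item[(b)] $d\Phi(f)=\ep\,\om(f)$ for all $f\in R$;
\item[(c)] if $S$ contains independent elements $x,y,z$, together with $y+z$ and $z-xy$, then $(\ell_y+\ell_z)\cap(\ell_x+\ell_{z-xy})$ is spanned by one form $\theta\neq0$, and $d\theta\wedge\theta=0$ if and only if $\ep=0$.
\end{enumerate}}

\begin{proof}
We use the fundamental theorem of projective geometry in the form due to Faure and Fr\"olicher \cite{Fa}. Let $\ell$ be a map between the projective spaces of two vector spaces, over possibly different fields. Suppose that $a\subset b+c$ implies $\ell(a)\subset\ell(b)+\ell(c)$, and that the image is not contained in a line. Then $\ell$ is induced by an injective map which is semilinear for some homomorphism of the fields.

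(a) First let $I$ consist of all primitive pencils. Let $L$ be any field of characteristic zero. Suppose given distinct one-dimensional subspaces of some $L$-vector space, indexed by $I$, with the same dependent triples as $I$. Apply the theorem to $f\mapsto\ell_f$, once on the $\Qbar$-space $K/\Qbar$ and once on the $\Q$-space $(K^*/\Qbar^*)\otimes\Q$. We get a map $\om$, semilinear for some $\si\colon\Qbar\to L$, and a map $\eta$ with $\eta(fg)=\eta(f)+\eta(g)$. For nonconstant $f$, both $\om(f)$ and $\eta(f)$ span $\ell_f$. Define $f'\in L^*$ by $\om(f)=f'\eta(f)$.

For independent $a,b,c\in K$, expand $\om(ab)+\om(ac)=\om(a(b+c))$ in the independent vectors $\eta(a),\eta(b),\eta(c)$, using $(b+c)'\eta(b+c)=b'\eta(b)+c'\eta(c)$. This gives
\[
(ab)'+(ac)'=(ab+ac)',\qquad (ab)'/b'=(ac)'/c'.
\]
As $K$ has infinite transcendence degree, the first identity says that $(f+g)'=f'+g'$ for all independent $f,g$. The second says that $(ab)'/(a'b')$ does not depend on $b$, and by symmetry it does not depend on $a$. Rescale $\om$ to make it $1$.

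For $\lambda\in\Qbar$ put $\lambda'=\si(\lambda)$, so that $(\lambda f)'=\lambda'f'$. Given $f,g\in K^*$, take a variable $t$ occurring in neither. Then $(fg)'t'=(fgt)'=f'g't'$. If $f/g\notin\Qbar$, then $ft$ and $gt$ are independent, so $(f+g)'t'=(f'+g')t'$. If $f/g\in\Qbar$, additivity follows from that of $\si$. Thus $\Phi(f)=f'$ is a ring homomorphism, and $\om=\Phi\eta$ satisfies the Leibniz rule.

Since $R$ is finitely presented, the existence of $\Phi|_R$ and $\om|_R$ as in (a) is a first-order statement about the field, the vector space, and finitely many of the subspaces. By the compactness theorem, it follows from the hypotheses on a finite set $I$.

(b) Enlarge $R$ and $S$ beforehand as follows. Let $R$ be generated by a subset $S_0\subset S$ containing three independent elements. Let $S$ contain the nonconstant elements among $fg$, $f+e$, $fg+e$, for $e,f,g\in S_0$. Put
\[
q(f,e)=d\om(f)\wedge\om(e)+d\om(e)\wedge\om(f).
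\]
If $f\in S$, then $\om(f)$ is a multiple of an exact form, and if $f$ is constant, then $\om(f)=0$. In both cases $q(f,f)=0$. By polarization, $q(f,e)=q(fg,e)=0$ for $e,f,g\in S_0$. The Leibniz rule now gives
\[
\bigl(d\Phi(f)\wedge\om(g)+d\Phi(g)\wedge\om(f)\bigr)\wedge\om(e)=0.
\]
This holds for three independent forms $\om(e)$, so the $2$-form in parentheses is zero. Taking $g=f$ gives $d\Phi(f)=\ep_f\om(f)$. Taking $f,g$ independent gives $\ep_f=\ep_g$. So (b) holds on $S_0$, and hence on $R$.

(c) The intersection is spanned by
\[
\theta=\om(z)-\Phi(x)\om(y)=\om(z-xy)+\Phi(y)\om(x).
\]
If $\ep=0$, then $d\theta\wedge\theta=-\Phi(x)q(y,z)=0$. If $\ep\neq0$, then $\ep\theta=d\Phi(z)-\Phi(x)d\Phi(y)$, so $\ep^2d\theta\wedge\theta=-d\Phi(x)\wedge d\Phi(y)\wedge d\Phi(z)\neq0$.
\end{proof}

\bpoint{Surfaces and pencils background}\label{background}
Varieties are irreducible, projective, and complex, and we pass to smooth models when convenient. \emph{Surface} means surface of general type, and $K^2$ refers to the minimal model. Let $\Pi_\ka$ be the finite set of components with $K^2\leq\ka$. A variety \emph{reaches} $N\in\Pi$ if it dominates some member of $N$.

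A dominant map of surfaces is a linear projection between their $5$-canonical models. By Chevalley's theorem, the members of $M$ that reach $N$ therefore form a constructible set defined over $\Qbar$. Hence any member of $M$ can be replaced by one defined over $\Qbar$ that reaches the same elements of $\Pi_\ka$.

A pencil on a variety $Z$ is a pencil of $\C(Z)/\C$, which we identify with the corresponding curve. Call it \emph{hyperbolic} if its genus is at least $2$. We use three standard facts about smooth varieties. The first two are the Castelnuovo--de Franchis theorem and its topological form, due to Siu, Beauville, and Catanese \cite{Ca91}.
\begin{enumerate}
\item[(P1)] Primitive pencils $p\colon Z\to C$ of genus $g\geq2$ correspond to the $g$-dimensional subspaces of $H^0(\Omega^1_Z)$ that are maximal isotropic for the wedge product. Each is determined by $p^*H^1(C,\Q)$, so there are at most countably many.
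\item[(P2)] In a smooth family of surfaces, parallel transport preserves the set of subspaces $p^*H^1(C,\Q)$. Thus the list of genera of hyperbolic primitive pencils is the same for all members of a component, and the holomorphic $1$-forms coming from these pencils vary continuously.
\item[(P3)] Two nonconstant maps to the same hyperbolic curve that agree on $H^1$ are equal. In particular, a hyperbolic pencil on a product comes from one factor.
\end{enumerate}
For $a,b\geq2$, the products of curves of genera $a$ and $b$ form a connected component $P_{a,b}$, which is irreducible \cite{Ca00}. A variety reaches $P_{a,b}$ exactly when it has independent pencils of genera $a$ and $b$.

Let $h\geq2$, and let $\Gamma\subset[h,2h-2]$ be a set of at least two integers. A variety has \emph{type $(h,\Gamma)$} if its primitive pencils of genus $\geq h$ consist of exactly one pencil $C_g$ of each genus $g\in\Gamma$. We call these the \emph{marked} pencils. By Riemann--Hurwitz, $C_g$ is then the only pencil of genus $g$, primitive or not, and there are no other pencils of genus $\geq h$. By (P2), we may speak of the type of a component.

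Four pairwise independent pencils on a surface $X$ give four one-dimensional subspaces of $\Omega_{\C(X)/\C}$, and so have a \emph{cross-ratio} in $\C(X)$. We normalize it so that $e_1,e_2,e_1+e_2,e_1+\lambda e_2$ have cross-ratio $\lambda$.

\tpoint{Lemma}\label{product}\emph{(a) A surface $X$ dominated by $Z_1\times\dots\times Z_s$ is dominated by one factor, or by $C\times C'$, where $C$ and $C'$ are hyperbolic primitive pencils on two different factors.}

\emph{(b) Let $C$ be a general curve of genus $\geq3$. If a surface $X$ with a hyperbolic pencil is dominated by a product of curves $C\times C'$, then $X$ is birational to $C\times C''$ for a curve $C''$ dominated by $C'$.}

\begin{proof}
(a) By (P3) and induction, assume $s=2$ and that neither factor dominates $X$. For general $z\in Z_2$, the image of $Z_1\times\{z\}$ is then a curve. These curves cover $X$, so they are hyperbolic, and each determines a hyperbolic primitive pencil on $Z_1$. By countability, the same pencil $C$ occurs for a Zariski dense set of $z$. So the map factors through $C\times Z_2$. Repeat with the factors exchanged.

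(b) The curve $C$ has no nontrivial automorphism and no proper hyperbolic quotient. A hyperbolic primitive pencil $D$ on $X$ therefore either equals $C$ or is a quotient of $C'$. In the first case, the general fiber of $X\to C$ is one of the finitely many hyperbolic quotients $C''$ of $C'$, and the map factors birationally through $C\times C''$. In the second case, the general fiber of $X\to D$ is hyperbolic and dominated by $C$. It is thus uniquely isomorphic to $C$, and $X$ is birational to $C\times D$.
\end{proof}

\bpoint{Hypersurface sections and branched covers}\label{free}
We need two constructions that create no new maps to surfaces with $K^2\leq\ka$. Let $\mu$ bound the dimensions of the elements of $\Pi_\ka$.

\tpoint{Lemma}\label{fields}\emph{Let $\cX\to\cU$ be a family of normal varieties over a smooth irreducible quasiprojective base, and $A$ a line bundle on $\cX$. Suppose that finitely many $A$-valued vector fields, regular in codimension one, span the tangent space of $\cX$ at a general point. Let $p$ be a dominant rational map from a very general fiber $\cX_u$ to a surface $X$ with $K_X^2\leq\ka$. Then the composition of $p$ with the $5$-canonical map of $X$ is given by sections of $A^{a}|_{\cX_u}$, for some $0<a\leq10(\mu+1)$.}

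\begin{proof}
Let the data be defined over a countable field $k_0$, and let $u$ be generic over $k_0$. The minimal surface $X$ is defined over an algebraically closed field $k_1$ of transcendence degree $\leq\mu$ over $k_0$. The $k_1$-closure $B$ of $u$ in $\cU$ has codimension $e\leq\mu$. It is smooth at $u$, with local equations $\tau_1,\dots,\tau_e$. There are only finitely many dominant rational maps $\cX_u\dashrightarrow X$ \cite{KO}, so $p$ is defined over a finite extension of $k_1(u)$. \'Etale locally on $B$ it therefore extends to $\tilde p\colon\cX_B\dashrightarrow X$. Since $u$ is generic in $B$, this map is regular in codimension one on $\cX_u$.

For any $e+1$ of the given fields $\xi_0,\dots,\xi_e$, the field
\[
\sum_{i=0}^e(-1)^i\det\bigl(\xi_j(\tau_l)\bigr)_{j\neq i,\ 1\leq l\leq e}\ \xi_i
\]
is tangent to $\cX_B$ and has values in $A^{e+1}$. By Cramer's rule, such fields span the tangent space of $\cX_B$ at a general point of $\cX_u$. Apply $d\tilde p$ to two suitable ones and take the wedge product. This gives a nonzero section of $p^*K_X^{-1}\otimes A^{2e+2}$ on $\cX_u$, away from codimension two. Its fifth power turns sections of $5K_X$ into sections of $A^{10(e+1)}$, which extend to $\cX_u$ by normality.
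\end{proof}

\tpoint{Lemma}\label{section}\emph{Let $V\subset\proj^n$ be normal of dimension $\geq3$. For $m$ large, a very general hypersurface section of degree $m$ reaches the same elements of $\Pi_\ka$ as $V$.}

\begin{proof}
A dominant map from $V$ to a surface stays dominant on a general section. For the converse, let $\cX=\{(v,s):s(v)=0\}$, where $v\in V$ and $s$ runs over the general forms of degree $m$. Write $\partial_w$ for the constant vector field on the space of forms in the direction $w$.

The fields $x_i\partial_{wx_j}-x_j\partial_{wx_i}$, for monomials $w$ of degree $m-1$, have values in $\mathcal O(1)$. They span the tangent spaces to the fibers of $\cX\to V$. Next fix $b\geq1$ and polynomial vector fields $\xi$, with coefficients of degree $b+1$, which are tangent to $V$ and span its general tangent space. Write $\xi(s)=\sum_\nu\nu\,w_\nu(s)$, where $\nu$ runs over monomials of degree $b$ and $w_\nu(s)$ is a form of degree $m$ depending linearly on $s$. Then $\xi-\sum_\nu\nu\,\partial_{w_\nu(s)}$ is tangent to $\cX$ and lifts $\xi$. So Lemma~\ref{fields} applies with $A=\mathcal O(b)$, independently of $m$.

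A dominant map from the section to a $5$-canonical model $X$ with $K_X^2\leq\ka$ is thus given by sections of $\mathcal O(ab)$, with $a$ bounded. For large $m$ they extend to $V$, since $H^1(V,\mathcal O(ab-m))=0$ by the Enriques--Severi--Zariski lemma. Now $X$ is cut out as a set by equations of degree $\leq25\ka$. Their pullbacks to $V$ have bounded degree and vanish on a section of degree $m$, so for large $m$ they vanish. Hence $V$ dominates $X$.
\end{proof}

\tpoint{Lemma}\label{cover}\emph{Let $Z$ be smooth of dimension $\geq2$, with distinct primitive pencils $f_i\colon Z\to D_i$ of genera $\gamma_i$, for $1\leq i\leq r$. Let $C_i\to D_i$ be double covers of genera $g_i\geq\max(2,2\gamma_i)$, whose branch points $b_{ij}$ are very general. Let $W=Z\times_{\prod D_i}\prod C_i$.
\begin{enumerate}
\item[(a)] $W$ is a smooth variety on which the $C_i$ are primitive pencils. Every hyperbolic pencil on $W$ comes from some $C_i$ or from $Z$.
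\item[(b)] If all the $g_i$ are large, depending on $Z$, the $f_i$, and $\ka$, then $W$ and $Z$ reach the same elements of $\Pi_\ka$.
\end{enumerate}}

\begin{proof}
(a) Each cover is ramified. By Bertini, the fibers $f_i^{-1}(b_{ij})$ form a simple normal crossing divisor. Those with $i\neq l$ cut out nonempty reduced divisors without common components on a general fiber of $f_l$. So $W$ is smooth and connected, and $W\to C_l$ has connected fibers.

Let $p$ be a map from $W$ onto a hyperbolic curve, not factoring through $C_i$. It is nonconstant on every smooth fiber of $W\to C_i$. The $i$th covering involution $\iota_i$ fixes pointwise the smooth fiber over a ramification point. On nearby fibers $p$ and $p\iota_i$ therefore agree on $H^1$, so $p=p\iota_i$ by (P3). If this holds for all $i$, then $p$ comes from $Z$.

(b) Let the branch points vary. Over a base $\cU$ \'etale over their configuration space we get a family $\cX$, which is a cover of $Z\times\cU$ branched along the divisors $f_i=b_{ij}$. Fix a nonconstant function $\tau_i$ on each $D_i$. After shrinking $\cU$, the functions $\beta_{ij}=\tau_i(b_{ij})$ are \'etale coordinates on it. Let $\xi$ run over a fixed basis of rational vector fields on $Z$, and consider the fields
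\[
(\tau_i-\beta_{ij})\frac{\partial}{\partial\beta_{ij}},\qquad
\xi+\sum_{i,j}\xi(\tau_i)\frac{\partial}{\partial\beta_{ij}} .
\]
They span the general tangent space. Their poles are bounded by a divisor $A$ on $Z$ which does not depend on the $g_i$. They are tangent to the divisors $\tau_i=\beta_{ij}$, so they lift to $\cX$, and Lemma~\ref{fields} applies.

The direct image of $\mathcal O_W$ on $Z$ is $\bigoplus_{J\subset\{1,\dots,r\}}\bigotimes_{i\in J}f_i^*L_i^{-1}$, where $\deg L_i=g_i-2\gamma_i+1$. For $a$ bounded and all $g_i$ large, only $J=\emptyset$ contributes to $H^0(W,aA)$. So every dominant map from $W$ to a surface with $K^2\leq\ka$ factors through $Z$.
\end{proof}

\bpoint{Components that imitate a variety}\label{ball}
Let $H$ be the minimal surface whose function field is obtained from $\C(x,y)$ by adjoining fifth roots of $x$, $y$, $1-x$, $1-y$, and $x-y$. Hirzebruch \cite{Hi} showed that $H$ is a ball quotient. Let $F$ be the Fermat curve $a^5+b^5=1$. Each of the four functions
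\begin{equation}\label{four}
x,\qquad y,\qquad x/y,\qquad (1-x)/(1-y)
\end{equation}
is the pullback of $a^5$ under a map $H\to F$.

By Siu's rigidity theorem \cite{Siu1}, a continuous map of nonzero degree from a compact K\"ahler surface to $H$ is homotopic to a holomorphic or an antiholomorphic map. Hence a surjective morphism $f\colon X_0\to H$ from a minimal surface persists, in the same homotopy class, on every deformation $X_t$ of $X_0$. The antiholomorphic case is excluded because $f^*K_H\cdot K_{X_t}$ is constant and positive.

\tpoint{Theorem}\label{imitate}\emph{Let $Z$ be a variety of dimension $\geq2$, and fix $\ka$. There are a surface $\Sigma$, a component $M\in\Pi$, and a member $X$ of $M$ defined over $\Qbar$, such that:
\begin{enumerate}
\item[(a)] $Z$, $\Sigma$, and $X$ reach the same elements of $\Pi_\ka$, and their hyperbolic primitive pencils have the same list of genera;
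\item[(b)] every member of $M$ dominates $\Sigma$.
\end{enumerate}
In particular, for $N\in\Pi_\ka$, we have $M\geq N$ if and only if $Z$ reaches $N$.}

\medskip
We say that $M$ \emph{imitates $Z$ up to $\ka$}.

\begin{proof}
Apply Lemma~\ref{section} repeatedly to a smooth model of $Z\times\proj^1$. This gives a complete intersection surface $\Sigma$ reaching the same elements of $\Pi_\ka$ as $Z$. Restriction to $\Sigma$ is bijective on holomorphic $1$-forms and injective on $2$-forms, by the Lefschetz theorem. So the list of genera is unchanged, by (P1). By \S\ref{background} we may replace $\Sigma$ by a surface over $\Qbar$.

Let $R$ be the coordinate ring of an affine model of $\Sigma$ over a number field $\Q(\zeta)$, with $\zeta\neq0$. Choose nonconstant generators $u_1,\dots,u_m$ of the $\Q$-algebra $R$, with $u_1,u_2$ independent and $u_3=\zeta u_1$. For a set $U$ of nonconstant functions in $\Qbar(\Sigma)$, consider maps $u\mapsto u'$ from $U$ to the nonzero elements of a field of characteristic zero, such that
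\begin{equation}\label{rel}
(1-u)'=1-u',\qquad (uv)'=u'v'\ \text{ for independent }u,v,
\end{equation}
whenever the functions involved lie in $U$. We claim that, for some finite $U$ containing the $u_j$, every such map agrees on the $u_j$ with a ring homomorphism from $R$.

By the compactness theorem, it suffices to prove the assertion when $U$ consists of all nonconstant functions. For $\lambda\in\Qbar^*$ put $\lambda'=(\lambda t)'/t'$. This does not depend on $t$, since $(\lambda s)'t'=s'(\lambda t)'$ for independent $s,t$. For nonzero $f,g$ and general $t$ we have $(fg)'t'=(fgt)'=f'g't'$, so the map is multiplicative. Hence $(f-g)'=f'(1-g/f)'=f'-g'$ if $g/f$ is nonconstant. The remaining cases follow from $f-g=(f-t)-(g-t)$. This proves the claim. Enlarge $U$ so that it contains $u_1u_2$, and so that each of its elements belongs to a triple $\{u,v,uv\}\subset U$ with $u,v$ independent.

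We now use the Godeaux--Serre construction. Adjoin to $\C(\Sigma)$ fifth roots of $u$ and $1-u$, for all $u\in U$. Let $G$ be the Galois group and $\tilde\Sigma$ a smooth $G$-equivariant model. Put
\[
V=\bigl(\tilde\Sigma\times\proj(\C[G]^{\oplus3})\bigr)/G .
\]
The action is free outside codimension $3$. The general fiber of $V\dashrightarrow\Sigma$ is a projective space, so $V$ and $\Sigma$ reach the same components. By Lemma~\ref{section} there is a smooth complete intersection surface $X_0\subset V$, with ample canonical class, which dominates $\Sigma$, lies in the free locus, and reaches the same elements of $\Pi_\ka$. Its preimage $\tilde X_0$ is a connected \'etale $G$-cover. By Lefschetz,
\[
H^0(\Omega^1_{X_0})=H^0(\Omega^1_{\tilde\Sigma})^G=H^0(\Omega^1_\Sigma),
\]
so $X_0$ has the required list of genera. Let $M$ be a component containing $X_0$, and choose $X$ as in \S\ref{background}. This gives (a).

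Any member of $M$ is joined to $X_0$ by a chain of smooth families $X_t$, along which we carry the $G$-covers $\tilde X_t$. For each triple $\{u,v,uv\}\subset U$ as above, the substitution $(x,y)=(uv,v)$ gives a dominant map $\tilde X_0\dashrightarrow H$. It is a morphism, as $H$ contains no rational curve, so it persists on $\tilde X_t$.

Composing with the maps $H\to F$, we see that for each $u\in U$ the map $(u^{1/5},(1-u)^{1/5})\colon\tilde X_0\to F$ persists. By (P3) it does so uniquely. Let $u_t$ be the pullback of $a^5$ to $\tilde X_t$. Changing the fifth roots, or acting by $G$, composes the map with an automorphism of $F$ fixing $a^5$. So $u_t$ is a well-defined function on $X_t$. The map $u\mapsto u_t$ satisfies \eqref{rel}: the first relation comes from exchanging $a$ and $b$, and the second holds on $H$. We obtain a homomorphism $R\to\C(X_t)$.

The function $a$ is a ratio of holomorphic $1$-forms on $F$, so $u_t$ varies continuously with $t$. The image $u_{3,t}/u_{1,t}$ of $\zeta$ is a conjugate of $\zeta$, and by continuity it equals $\zeta$. Thus we have a rational map $X_t\dashrightarrow\Sigma$. It is dominant, because $u_{1,t}$ and $u_{2,t}$ are pulled back from independent functions on $H$. This gives (b).
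\end{proof}

\bpoint{Recognizing the labels}
We can now begin to constrain $\phi$.

\tpoint{Proposition}\label{labels}\emph{There is an $h_0$ such that $\phi(P_{a,b})=P_{a,b}$ for all $a,b\geq h_0$. Consequently $\phi$ and $\phi^{-1}$ preserve every type $(h,\Gamma)$ with $h\geq h_0$.}

\begin{proof}
Call a component \emph{fibered} if its members have a hyperbolic pencil. Say that $(N_1,N_2)$ \emph{forces} $N$ if $N_1\not\geq N$ and $N_2\not\geq N$, but every common upper bound of $N_1$ and $N_2$ is $\geq N$. Let $\cR_g=\{P_{g,b}:b\geq2\}$. Two different sets $\cR_g$ have just one element in common. We have three facts.
\begin{enumerate}
\item[(F1)] If $(N_1,N_2)$ forces $N$, and $Y_i\in N_i$ does not reach $N$, then $C_1\times C_2$ reaches $N$ for some hyperbolic primitive pencils $C_i$ on $Y_i$.
\item[(F2)] If the members of $N$ have a primitive pencil of genus $a\geq2$, then $(N,P_{b,b})$ forces $P_{a,b}$ for all large $b$.
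\item[(F3)] For $g,g'\geq3$, the component $P_{g,g'}$ is minimal among fibered components. If $(P_{g,g'},N_2)$ forces a fibered $N$, then $N\in\cR_g\cup\cR_{g'}$.
\end{enumerate}
For (F1), a component imitating $Y_1\times Y_2$ up to a large $\ka$ lies above $N_1$ and $N_2$, hence above $N$. So $Y_1\times Y_2$ reaches $N$, and Lemma~\ref{product}(a) applies. For (F2), one of two independent pencils of genus $b$ must be independent of the pencil of genus $a$. Fact (F3) follows from (F1) and Lemma~\ref{product}(b), applied to a product of two general curves. By (F1) and (F2), a component is fibered exactly when it belongs to a forcing pair. So $\phi$ preserves fibered components.

\emph{Step 1: $\phi$ permutes the large genera.} Let $g\geq3$, and let $a$ be the genus of any hyperbolic primitive pencil on the members of $\phi(P_{g,g})$. By (F2) and (F3),
\begin{equation}\label{row}
\phi^{-1}(P_{a,b})\in\cR_g\quad\text{for all large }b.
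\end{equation}
Thus $a$ determines $g$, and $a=2$ occurs for at most one $g$. If $a\geq3$, the same argument for $\phi^{-1}$ gives a $g'$ such that $\phi$ maps almost all of $\cR_{g'}$ into $\cR_a$. By \eqref{row}, $g'=g$. So there is a bijection $\pi\colon\Lambda\to\Lambda'$ between cofinite sets of integers $\geq3$ such that $\phi(\cR_g)$ and $\cR_{\pi g}$ differ by finite sets.

Let $g\neq g'$ lie in $\Lambda$. For large $b$, the pair $(P_{g,b},P_{g',g'})$ forces $P_{g,g'}$. Also $\phi(P_{g,b})=P_{\pi g,b'}$, where $b'\to\infty$ with $b$. By (F3), $\phi(P_{g,g'})\in\cR_{\pi g}\cup\cR_{b'}$ for all these $b'$, so it lies in $\cR_{\pi g}$. By symmetry,
\begin{equation}\label{pi}
\phi(P_{g,g'})=P_{\pi g,\pi g'} .
\end{equation}

\emph{Step 2: \eqref{pi} also holds for $g=g'$.} Put $N=\phi(P_{g,g})$, and suppose its members have only one hyperbolic primitive pencil. Apply Lemma~\ref{cover}(a) to that pencil, and then Theorem~\ref{imitate}. We get $M\geq N$ whose members have only one hyperbolic primitive pencil, of genus $a$ as large as we please.

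By (F2) and \eqref{pi}, the pair $(\phi^{-1}M,\phi^{-1}P_{b,b})$ forces $P_{\pi^{-1}a,\pi^{-1}b}$ for large $b$. By (F1), the members of $\phi^{-1}M$ have a primitive pencil of genus $c\geq\min(\pi^{-1}a,\pi^{-1}b)$. We may thus assume $c\in\Lambda$ and $c>g$. Since $\phi^{-1}M\geq P_{g,g}$, it follows that $\phi^{-1}M\geq P_{g,c}$. Then $M\geq P_{\pi g,\pi c}$, a contradiction.

So the members of $N$ have at least two hyperbolic primitive pencils, and by \eqref{row} these have genus $\pi g$. Hence $N\geq P_{\pi g,\pi g}$. Equality holds, since $N$ is minimal among fibered components by (F3).

\emph{Step 3: $\pi g=g$ for large $g$.} We claim that, for large $g<g'$, the inequality $g'\geq2g-1$ is equivalent to the following condition.
\begin{enumerate}
\item[$(*)$] For infinitely many $c$ there is an $M$ such that the $P_{a,b}\leq M$ with $a,b\in\Lambda$ are exactly $P_{g,c}$ and $P_{g',c}$.
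\end{enumerate}
Suppose $(*)$ holds, and take $c>g'$. A member of $M$ has exactly two primitive pencils with genus in $\Lambda$. One has genus $c$, and the other has genus $g$ or $g'$. Since the member reaches both $P_{g',c}$ and $P_{g,c}$, the other has genus $g'$ and covers a curve of genus $g$. So $g'\geq2g-1$.

Conversely, if $g'\geq2g-1$, let $C'\to C$ be a very general double cover, with genera $g'$ and $g$ and involution $\iota$. It suffices to show that $C$ is the only proper hyperbolic quotient of $C'$. For then we can let $M$ imitate the product of $C'$ with a general curve of genus $c>g'$.

Suppose $C'\to D$ is another such quotient, of degree $e\geq2$. Then $\C(D)\not\subset\C(C)$, as $C$ is general. Write $H^0(K_{C'})=U\oplus U'$, where $U=H^0(K_D)$ and $U'$ is the kernel of the trace. The corresponding splitting of $H^1(C')$ persists under all deformations of $(C',\iota)$. Differentiating the period map shows that $\alpha\alpha'$ annihilates $H^1(T_{C'})^\iota$, for $\alpha\in U$ and $\alpha'\in U'$. That is, $\iota^*(\alpha\alpha')=-\alpha\alpha'$.

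So $\iota^*\alpha/\alpha$ does not depend on $\alpha$, and ratios of elements of $U$ lie in $\C(C)$. Hence $D$ is hyperelliptic and $\iota$ induces its hyperelliptic involution. Then $\iota^*=-1$ on $U$ and $\iota^*=1$ on $U'$, so $D$ has genus $g'-g$. Riemann--Hurwitz gives $e\leq2(g'-1)/(g'-3)<3$. Thus $C\to D/\iota=\proj^1$ has degree $2$, although $C$ is general. This proves the claim.

The claim holds equally with $\Lambda'$ in place of $\Lambda$. By \eqref{pi}, $\pi$ therefore preserves the relation $\max(g,g')\leq2\min(g,g')-2$ among large integers. The number of $g'$ related to $g$ is a strictly increasing function of $g$. So $\pi g=g$ for large $g$.

Finally, $M$ has type $(h,\Gamma)$ exactly when the $P_{a,b}\leq M$ with $a,b\geq h$ are those for which $a,b$ are distinct elements of $\Gamma$. Indeed, this condition forces the primitive pencils of genus $\geq h$ to have distinct genera in $\Gamma$. Then all pencils of genus $\geq h$ are primitive, and each $g\in\Gamma$ occurs.
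\end{proof}

\bpoint{Transporting a configuration}\label{limit}
Let $W$ be a variety of type $(h,\Gamma)$ with $h\geq h_0$. Let $M_n$ imitate $W$ up to $n$, and let $\Sigma_n$ be the accompanying surface in Theorem~\ref{imitate}. Choose \emph{any} members $Y_n$ of $\phi(M_n)$. They have type $(h,\Gamma)$.

Any three pencils on a surface are dependent, so we pass to a limit in which only relations of bounded degree survive. Fix a nonprincipal ultrafilter on the indices $n$; ``almost all'' now refers to it. Let $L$ be the ultraproduct of the fields $\C(Y_n)$, and $\CC\subset L$ the ultrapower of $\C$. Elements of $L$ are algebraically dependent over $\CC$ exactly when almost all of their components satisfy relations of bounded degree. For $g\in\Gamma$, the marked curves $C_g$ of the $Y_n$ define a curve of genus $g$ over $\CC$, whose function field lies in $L$. These \emph{marked pencils} of $L$ are pairwise independent.

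\tpoint{Proposition}\label{transport}\emph{The marked pencils of $L/\CC$ and of $W$ have the same dependent triples.}

\begin{proof}
Let $T\subset\Gamma$ be a triple. If it is dependent on $W$, it generates the function field of a surface. Let $N$ be a component containing that surface. Its type is $(h,\Gamma')$ with $T\subset\Gamma'\subset\Gamma$. For large $n$ we have $M_n\geq N$, so $Y_n$ dominates a member of $\phi(N)$. This member has type $(h,\Gamma')$. By uniqueness of the pencil of each genus, its function field contains the three marked pencils of $Y_n$. By \eqref{vol}, it has bounded degree over the product of any two of them. So $T$ is dependent in $L$.

Conversely, suppose $T$ is dependent in $L$. For almost all $n$, the image of $Y_n$ in $\prod_{g\in T}C_g$ has bounded degree, hence bounded $K^2$. So almost all these images belong to a single component $N'$, whose type contains $T$. Let $M_n'$ imitate $Y_n$ up to a bound so large that $M_n'\geq\phi(M_n)$ and $M_n'\geq N'$.

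A member of $\phi^{-1}(M_n')$ has type $(h,\Gamma)$. It dominates a member of $M_n$, hence $\Sigma_n$, and it dominates a member of $\phi^{-1}(N')$. Both of these subfields contain its three marked pencils indexed by $T$. So both surfaces dominate the surface $B_n$ generated by those pencils. In particular, $K^2_{B_n}$ is bounded independently of $n$. For large $n$, the variety $W$ therefore reaches a component containing $B_n$, because $\Sigma_n$ does. The members of that component have pencils of the three genera in $T$. Hence $T$ is dependent on $W$.
\end{proof}

\bpoint{Recovering the Galois element}
We apply this to a configuration that encodes several surfaces at once. The surface $H$ is included in order to exclude the degenerate case $\ep=0$.

\tpoint{Proposition}\label{galois}\emph{Let $X_j\in N_j$, for $1\leq j\leq s$, be surfaces over $\Qbar$, and let $Z=H\times X_1\times\dots\times X_s$. There is a $\si\in\Gal$ such that $Z$ reaches $\phi^{-1}\si(N_j)$ for every $j$.}

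\begin{proof}
Let $R_j$ be the coordinate rings of affine models of the $X_j$ over a common number field $\Q(\zeta)$, with $\zeta\neq0,1$. Put $K=\Qbar(Z)(t_1,t_2,\dots)$ and $z=t_1$. Let $S$ consist of two independent elements of each $R_j$, the functions \eqref{four} on $H$, and
\[
y+z,\qquad z-xy,\qquad t_1,\qquad t_2,\qquad t_1+t_2,\qquad t_1+\zeta t_2 .
\]
Let $R$ be generated by $S$ and the $R_j$, and take $I$ from Proposition~\ref{config}. The pencils in $I$ live on $Z\times\proj^m$ for some $m$.

Choose $h\geq h_0$ large, and a set $\Gamma\subset[h,2h-3]$ in bijection with $I$. Lemma~\ref{cover}, with these genera, gives a variety $W$ of type $(h,\Gamma)$. For large $h$, it reaches one of the finitely many components $\phi^{-1}\si(N_j)$, $\si\in\Gal$, only if $Z$ does. Form $M_n$, $Y_n$, and $L$ as in \S\ref{limit}. By Proposition~\ref{transport}, $L$ contains a copy of $I$, so we obtain $\Phi$, $\om$, and $\ep$.

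\emph{Step 1: $\ep\neq0$.} Consider the surface whose function field is generated, inside $\C(W)$, by $\C(H)$ and the four marked pencils attached to \eqref{four}. Let $N_0$ be a component containing it. By \S\ref{ball}, its map to $H$ persists on every member of $N_0$. The four resulting maps to $F$ still factor through the four marked pencils, since by (P2) this is a condition on $H^1$. So on every member of $N_0$, these pencils have the nonconstant cross-ratio $y(1-x)/\bigl(x(1-y)\bigr)$.

For large $n$, the surface $Y_n$ dominates a member of $\phi(N_0)$. These members define a surface over $\CC$ in the same component, with function field inside $L$. Together with the marked pencils, it generates the function field of a variety $W'$ over $\CC$. A pencil of genus $\geq h$ on $W'$ gives a pencil of the same genus on almost every $Y_n$, so it is marked. The field $\CC$ is algebraically closed and has the cardinality of the continuum, so we may identify it with $\C$ over $\Qbar$. Thus $W'$ is a variety of type $(h,\Gamma)$ that reaches $\phi(N_0)$.

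Suppose $\ep=0$. The marked pencils attached to $y,z,x,z-xy$ generate the function field of a threefold. By Proposition~\ref{config}(c), the form $\theta$ defines a foliation on it. The fibers of the first two pencils form a family of algebraic curves tangent to this foliation, and the fibers of the last two form a different such family. The curves of the second family that meet a general curve of the first sweep out a two-dimensional algebraic variety, which contains an open piece of a leaf. So the general leaf is algebraic, and the foliation has a rational first integral $u$ (Darboux--Jouanolou \cite{Jo}).

The primitive pencil $[u]$ on $W'$ is dependent with the first pair of pencils and with the second. It is none of the four, as any three of them are independent. If it is marked, put $W''=W'$. Otherwise its genus is less than $h$, and Lemma~\ref{cover}(a) gives a double cover $W''$ of type $(h,\Gamma\cup\{2h-2\})$ on which it becomes marked.

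Now apply \S\ref{limit} and Proposition~\ref{transport} to $W''$ and $\phi^{-1}$. We obtain an ultraproduct $L''$ of function fields of surfaces, almost all of which reach $N_0$. It contains a copy of $I$, with associated data $\Phi'',\om'',\ep''$. It also contains a pencil whose differentials lie in $(\ell_y+\ell_z)\cap(\ell_x+\ell_{z-xy})$. By Proposition~\ref{config}(c), $\ep''=0$, so $\Phi''$ takes constant values. By the Leibniz rule, the four pencils attached to \eqref{four} have cross-ratio
\[
\Phi''\bigl((1-x)/(1-y)\bigr)\big/\Phi''(x/y),
\]
which is therefore constant. This contradicts the property of $N_0$ established above. Hence $\ep\neq0$.

\emph{Step 2: the element $\si$.} Choose $\si\in\Gal$ with $\si(\zeta)=\Phi(\zeta)$. For almost all $n$, the restriction of $\Phi$ to $R_j$ gives a rational map $Y_n\dashrightarrow\si(X_j)$. For $f\in S$, the form $d\Phi(f)=\ep\,\om(f)$ spans $\ell_f$. So $\Phi(f)$ is nonconstant and algebraic over the marked pencil attached to $f$. The two chosen elements of $R_j$ thus become independent functions on $Y_n$, and the map is dominant. Moreover, the marked pencils attached to $t_1,t_2,t_1+t_2,t_1+\zeta t_2$ have cross-ratio $\si(\zeta)$ on almost every $Y_n$.

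The members $Y_n$ and the ultrafilter were arbitrary. So for all large $n$, \emph{every} member $Y$ of $\phi(M_n)$ admits an element $\si_Y\in\Gal$ such that $Y$ dominates all the $\si_Y(X_j)$ and this cross-ratio on $Y$ is $\si_Y(\zeta)$. Otherwise we could have taken the $Y_n$ to be counterexamples.

By (P2), the cross-ratio varies continuously with $Y$. It takes finitely many values, so it is the same for all $Y$ in $\phi(M_n)$. Thus a single $\si$ serves for all $Y$, and $\phi(M_n)\geq\si(N_j)$ for all $j$. Equivalently, $M_n\geq\phi^{-1}\si(N_j)$. For large $n$, this means that $W$ reaches $\phi^{-1}\si(N_j)$, and hence so does $Z$.
\end{proof}

\bpoint{Proof of the Main Theorem}
Fix $\ka$ and write $\Pi_\ka=\{Q_1,\dots,Q_s\}$. Choose $\ka'\geq\ka$ with $\phi^{-1}(\Pi_\ka)\subset\Pi_{\ka'}$. Let $B_j$ be a member of $Q_j$ that lies on no other element of $\Pi$.

Take $h\geq h_0$ large, in particular larger than the irregularity of $H$. Take disjoint three-element sets $\Gamma_j\subset[h,2h-2]$. Apply Lemma~\ref{cover} to three primitive pencils on $B_j$, and then apply Theorem~\ref{imitate}. We get a component $N_j\geq Q_j$ of type $(h,\Gamma_j)$, and a member $X_j$ of $N_j$ over $\Qbar$ that reaches the same elements of $\Pi_{\ka'}$ as $B_j$.

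Let $\si$ be given by Proposition~\ref{galois}, and put $\psi=\phi^{-1}\si$. Then $\psi(N_j)$ has type $(h,\Gamma_j)$, and some member $X$ of it is dominated by $H\times X_1\times\dots\times X_s$. Since $X$ has three hyperbolic primitive pencils, it is not dominated by a product of two curves. By Lemma~\ref{product}(a) it is dominated by one factor, and the genera in $\Gamma_j$ show that this factor is $X_j$.

Now $\psi(N_j)\geq\psi(Q_j)$, so $X_j$ reaches $\psi(Q_j)$. As $\psi(Q_j)\in\Pi_{\ka'}$, the surface $B_j$ also reaches $\psi(Q_j)$. By \eqref{vol}, $\psi$ does not increase $K^2$ on the finite set $\Pi_\ka$. Being injective, it permutes this set and preserves $K^2$ on it. By \eqref{vol} again, the map from $B_j$ to a member of $\psi(Q_j)$ is birational. So $B_j$ lies in $\psi(Q_j)$, and $\psi(Q_j)=Q_j$.

Thus $\si$ agrees with $\phi$ on $\Pi_\ka$. The elements of $\Gal$ with this property form a nonempty closed set, which decreases as $\ka$ grows. By compactness, some $\si$ agrees with $\phi$ on all of $\Pi$. It is unique by \cite{EV} and \cite{BCG}. \qed

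\bpoint{Closing remarks}
The proof is not effective: it does not say how much of the ordered set must be inspected in order to identify the Galois orbit of a given component. It also depends on irregular surfaces throughout, and gives no description of the automorphisms of the subset of $\Pi$ formed by simply connected surfaces.

\end{document}
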